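\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}

\title{One Tilt Suffices:\\[0.4em] A Short Proof of Rapid Mixing at the Uniqueness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Ju, Miao, Yin, and Zhang proved that the Glauber dynamics of a critical antiferromagnetic two-spin system on $n$ vertices with maximum degree $\Delta$ mixes in $O(\Delta n^{4+2\sqrt2+O(1/\Delta)})$ steps. We give a short, self-contained proof of the stronger bound $O(\Delta n^{4+2/(\Delta-2)})$.

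The proof uses their idea of tilting the edge activities. We show that this tilt moves every critical system away from the threshold at the same speed, so a second localization scheme is unnecessary. We replace their control function by an inequality obtained from two tangent lines. The rest is one induction, path coupling, and the law of total variance.
\end{abstract}

\section{Introduction}

For antiferromagnetic two-spin systems, the uniqueness threshold of the infinite regular tree separates efficient sampling from computational hardness. A two-spin system on a simple graph $G=(V,E)$ has \emph{edge activities} $\beta,\gamma$ and an \emph{external field} $\lambda$. Its Gibbs distribution on $\{0,1\}^V$ is
\[
\mu(\sigma)\propto\beta^{m_1(\sigma)}\gamma^{m_0(\sigma)}\lambda^{|\sigma|},
\]
where $m_b(\sigma)$ counts the edges with spin $b$ at both ends and $|\sigma|=\sum_v\sigma_v$. We work in the antiferromagnetic range, normalized as usual by
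\[
0\le\beta\le\gamma,\qquad \gamma,\lambda>0,\qquad \beta\gamma<1 .
\]

\begin{definition}[Uniqueness condition]\label{def:unique}
Let $d\ge2$ be an integer, and put
\[
h(x)=\frac{\beta x+1}{x+\gamma},\qquad
\psi(x)=\frac{(1-\beta\gamma)x}{(\beta x+1)(x+\gamma)} .
\]
Let $\hat x$ be the unique positive solution of $\hat x=\lambda h(\hat x)^d$, and let $r=d\,\psi(\hat x)$. The parameters are \emph{$d$-unique with slack $\delta$} if $r\le1-\delta$, and \emph{critical} if $r=1$.
\end{definition}

One step of the \emph{Glauber dynamics} picks a uniformly random vertex and redraws its spin from $\mu$ conditioned on all other spins. The \emph{mixing time} $\Tmix$ is the number of steps needed to come within total variation distance $1/4$ of $\mu$ from the worst start in the support of $\mu$.

With a fixed positive slack, the mixing time is nearly linear~\cite{CLV21,CFYZ22}. At criticality, a polynomial bound for general parameters was recently obtained by Chen, Ju, Miao, Yin, and Zhang~\cite{CJMYZ}. We give a simpler proof of their theorem, under the following hypothesis.

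\begin{condition}[Critical or subcritical instance]\label{cond}
Let $\Delta\ge3$, $d=\Delta-1$, and $\delta\in[0,1)$. The parameters are $d$-unique with slack $\delta$, and $G$ has maximum degree at most $\Delta$. If $\gamma>1$, then $G$ is $\Delta$-regular.
\end{condition}

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that Condition~\ref{cond} holds and $G$ has $n$ vertices. Put $N=\min\{n,1/\delta\}$, where $1/0=\infty$. The inverse spectral gap of the Glauber dynamics for $\mu$ is at most
\[
2n\,(2eN)^{2+\frac{2}{\Delta-2}} .
\]
In particular, for all these instances, including the critical ones,
\[
\Tmix=O_{\beta,\gamma,\lambda}\Bigl(\Delta\, n^{4+\frac{2}{\Delta-2}}\Bigr).
\]
\end{theorem}

\begin{remark}[Comparison of the statements]
The main theorem of~\cite[Theorem~1.3]{CJMYZ} gives $\Tmix=O_{\beta,\gamma,\lambda}(\Delta n^{4+2\sqrt2+O(1/\Delta)})$ when $r=1$, assuming that $G$ is $\Delta$-regular if $\gamma\ge1$. These instances satisfy Condition~\ref{cond} with $\delta=0$, and $4+\frac2{\Delta-2}\le6<4+2\sqrt2$. Thus Theorem~\ref{thm:main} contains that theorem for every $\Delta\ge3$. It also covers irregular graphs with $\gamma=1$.
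\end{remark}

\subsection{Edge tilting for all critical systems}

The following operation is taken from~\cite{CJMYZ}. Draw a configuration and report a small random fraction of its bichromatic edges, with the spins at their ends. Given the report, the configuration follows a pinned two-spin system with activities $(e^t\beta,e^t\gamma)$ for some $t>0$, and hence with a weaker interaction.

In~\cite{CJMYZ}, the slack created by this tilt is bounded below by $(e^t-1)\sqrt{\beta\gamma}/(1-\sqrt{\beta\gamma})$. This estimate degenerates for small $\beta\gamma$. That range is therefore treated by a second argument, which tilts the vertex fields and ends with a subcritical mixing result from~\cite{CFYZ21}. The exponent $4+2\sqrt2$ comes from balancing the two arguments.

We find that the slack does not degenerate. For \emph{every} critical triple, its derivative at $t=0$ is $\frac12(d-\frac1d)$; see~\eqref{eq:rprime}. So one argument covers all parameters.

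The cost of a tilt is also easy to bound. Reporting all edges of a random set reveals more than reporting only the bichromatic ones. The variance lost to the full report is governed by an ordinary block dynamics, to which path coupling applies. This replaces the analysis of spectral stability and second-order correlation matrices in~\cite{CJMYZ}. Finally, we make $G$ regular by attaching leaves before tilting, which removes the case distinction that arises there when $e^t\gamma$ crosses $1$.

\subsection{A tangent-line inequality for the tree recursion}

The exponent in Theorem~\ref{thm:main} depends on a sharp bound for the influence of one spin on the rest of the system. Such a bound was proved for the hardcore model in~\cite{CJ25}. In~\cite{CJMYZ} it is proved in general, by constructing a piecewise control function and verifying a functional inequality for it. We obtain it from the following inequality (Lemma~\ref{lem:tangent}):
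\[
\psi\Bigl(\lambda\prod_{i=1}^d h(x_i)\Bigr)\le\psi(\hat x)\,\exp\Bigl(r-\sum_{i=1}^d\psi(x_i)\Bigr).
\]
The same inequality gives Dobrushin's condition once $r\le1/4$, which is where the tilting stops. The only result we quote without proof is the textbook bound~\eqref{eq:mix} on the mixing time in terms of the spectral gap.

\subsection{Related work}

\paragraph{The computational phase transition.}
Correlation decay gives efficient algorithms inside the uniqueness region~\cite{Wei06,LLY13}, while sampling is hard outside it unless $\mathrm{NP}=\mathrm{RP}$~\cite{SS12,GSV16}. Rapid mixing with positive slack was established through spectral independence and its refinements~\cite{ALO20,CLV20,CLV21,CFYZ21,CFYZ22,CE22}.

\paragraph{Mixing at criticality.}
Polynomial bounds on general graphs were first obtained for the hardcore and Ising models~\cite{CCYZ25,PS24}. For these two models, exponents smaller than ours are now known. Ju, Liu, and Yin~\cite{JLY26} prove $\widetilde O(n(n/\Delta)^{1+1/(\Delta-2)})$ for the hardcore model, with a worst-case lower bound of $\Omega_\Delta(n^{3/2})$. Bencs et al.~\cite{BGJ26} prove $\widetilde O_\Delta(n^{2+2/(\Delta-2)})$ for the Ising model on regular graphs at the zero-field critical temperature. For general critical parameters, we know of no earlier proof besides~\cite{CJMYZ}.

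\paragraph{Sources of the techniques.}
Edge tilting~\cite{CJMYZ} descends from field dynamics~\cite{CFYZ21} and localization schemes~\cite{CE22}. Integrating the inverse slack along an interpolation, with a finite-size cutoff, follows~\cite{BD24,CCYZ25,CJMYZ}. Lemma~\ref{lem:influence} is a dual form of coupling independence~\cite{CZ23}. Its induction uses the vertex splitting of Weitz~\cite{Wei06}, as in the recursive coupling of Chen and Feng~\cite{CF24}, and its two invariants match two bounds satisfied by the control function of~\cite{CJMYZ}. One of our tangent lines expresses the concavity of $\psi$ in $\log h$, which also underlies the symmetrization arguments of~\cite{LLY13,CJMYZ}. Fact~\ref{fact:lip} is the spectral form~\cite{Che98} of path coupling~\cite{BD97}. Deriving a gap for a block dynamics from coupling independence in this way goes back at least to~\cite{CF24}.

\section{Preliminaries}

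\subsection{Variance and mixing time}

Let $\nu$ be a distribution on $\{0,1\}^U$ and let $X\sim\nu$. For $f:\{0,1\}^U\to\mathbb R$, write $\nu(f)=\E f(X)$ and
\begin{equation}\label{eq:dirichlet}
\mathcal E_\nu(f)=\sum_{v\in U}\E\Var\bigl(f(X)\mid X_{U\setminus v}\bigr)
=\sum_{\{\sigma,\tau\}}\frac{\nu(\sigma)\nu(\tau)}{\nu(\sigma)+\nu(\tau)}\bigl(f(\sigma)-f(\tau)\bigr)^2 .
\end{equation}
The last sum is over unordered pairs that differ in one coordinate, with $0/0=0$. Let $K(\nu)$ be the least $K\ge0$ such that $\Var_\nu f\le K\mathcal E_\nu(f)$ for all $f$.

The Glauber dynamics has Dirichlet form $\mathcal E_\nu/|U|$, so its inverse spectral gap is $|U|K(\nu)$. Its eigenvalues are nonnegative, because it is an average of orthogonal projections in $L^2(\nu)$. With $\nu_{\min}$ the least positive value of $\nu$, \cite[Theorem~12.4]{LP17} gives
\begin{equation}\label{eq:mix}
\Tmix\le\bigl\lceil\, |U|\,K(\nu)\log(4/\nu_{\min})\bigr\rceil .
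\end{equation}

We use the law of total variance in the form
\begin{equation}\label{eq:total}
\E\Var(F\mid W)\le\E\Var(F\mid Y)\qquad\text{whenever $Y$ is a function of $W$.}
\end{equation}
Let $\Lip f$ denote the largest change in $f$ caused by flipping one coordinate.

\begin{fact}[Contraction gives a spectral gap]\label{fact:lip}
Let $\nu$ have full support, and let $P$ be a Markov operator that is self-adjoint in $L^2(\nu)$. If $\Lip(Pf)\le\kappa\Lip f$ for all $f$, then $\langle f,f-Pf\rangle_\nu\ge(1-\kappa)\Var_\nu f$ for all $f$.
\end{fact}

\begin{proof}
An eigenfunction orthogonal to the constants has a positive Lipschitz constant, so its eigenvalue is at most $\kappa$.
\end{proof}

\subsection{The effect of one edge}

From now on we assume $\beta>0$. The case $\beta=0$ is recovered by a limit at the end of Section~\ref{sec:main}. Functions of $x$ are extended to $[0,\infty]$ by continuity.

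A \emph{frozen} vertex has a prescribed spin and vertex weight $1$. The \emph{odds} of a vertex $w$ are $\Pr[\sigma_w=1]/\Pr[\sigma_w=0]$. Suppose $w$ has odds $x$ in some system, and attach to $w$ a new neighbor frozen to $0$ or to $1$. The probability that $\sigma_w=1$ becomes, respectively,
\[
p(x)=\frac{x}{x+\gamma}\qquad\text{or}\qquad q(x)=\frac{\beta x}{\beta x+1},
\]
and the second partition function is $h(x)$ times the first.

Put $g=1-p-q$, a decreasing function. Since $xp'=p(1-p)$ and $xq'=q(1-q)$, direct calculation gives
\begin{equation}\label{eq:identities}
\psi=p-q,\qquad x\,(\log h)'=-\psi,\qquad x\,\psi'=g\,\psi .
\end{equation}

\subsection{Padded systems}

\begin{definition}[Padded system]
A \emph{padded system} with parameters $(\beta,\gamma,\lambda)$ is a two-spin system with edge activities $\beta,\gamma$ on a finite simple graph with two kinds of vertices:
\begin{itemize}
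\item a \emph{site} has degree exactly $\Delta$ and field $\lambda$;
\item a \emph{leaf} has one neighbor, which is a site, and has its own field $x\in[0,\infty]$. The fields $0$ and $\infty$ mean that the leaf is frozen to $0$ and to $1$, respectively.
\end{itemize}
The \emph{distribution} of the system is the marginal of its Gibbs distribution on the sites.
\end{definition}

This distribution has full support. Padded systems are closed under \emph{pinning}, that is, under conditioning on the spins of some vertices. To pin a leaf, freeze it. To pin a site, delete it along with its leaves, and give each neighboring site a new leaf frozen to the pinned spin.

\begin{fact}[Reduction to padded systems]\label{fact:pad}
Under Condition~\ref{cond}, $\mu$ is the distribution of a padded system with $n$ sites.
\end{fact}

\begin{proof}
If $G$ is $\Delta$-regular, no leaves are needed. Otherwise $\gamma\le1$ and $\beta<1$. Raise every degree to $\Delta$ by attaching leaves with field $x=(1-\gamma)/(1-\beta)\ge0$. Summing over the spin of such a leaf multiplies the field of its site by $h(x)=1$.
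\end{proof}

\section{Mixing Time of Glauber Dynamics up to Criticality}\label{sec:main}

Fix $n$, $\Delta$, and parameters $(\beta,\gamma,\lambda)$ with $r\le1$. For $0\le t<t_*:=\frac12\log\frac1{\beta\gamma}$, the parameters \emph{at time $t$} are $(e^t\beta,e^t\gamma,\lambda)$. They are still antiferromagnetic. Let $r(t)$ be their value of $r$. Let $K(t)$ be the supremum of $K(\nu)$ over the distributions $\nu$ of padded systems with these parameters and at most $n$ sites.

Theorem~\ref{thm:main} follows from three lemmas, proved in Sections~\ref{sec:influence} and~\ref{sec:tilt}.

\begin{lemma}[Slack created by tilting]\label{lem:slack}
The function $r(t)$ is continuously differentiable, decreases to $0$ as $t\to t_*$, and satisfies
\[
-r'(t)\ge\frac{\Delta(d-1)}{d}\cdot\frac{r(t)}{1+r(t)} .
\]
\end{lemma}

\begin{lemma}[Cost of a small tilt]\label{lem:step}
Let $\eta(t)=\min\{n,1/(1-r(t))\}$. If $0<\eps<1/(\Delta n)$ and $t+\eps<t_*$, then
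\[
K(t)\le\frac{K(t+\eps)}{1-\eps\Delta\eta(t)} .
\]
\end{lemma}

\begin{lemma}[Dobrushin regime]\label{lem:easy}
If $r(t)\le1/4$, then $K(t)\le2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that
\begin{equation}\label{eq:goal}
K(\mu)\le2\,(2eN)^{2d/(d-1)} .
\end{equation}
Since $\frac{2d}{d-1}=2+\frac2{\Delta-2}$, this is the claimed bound on the spectral gap. Every nonzero configuration weight has logarithm $O_{\beta,\gamma,\lambda}(\Delta n)$ in absolute value, so $\log(1/\mu_{\min})=O_{\beta,\gamma,\lambda}(\Delta n)$. The mixing bound then follows from~\eqref{eq:mix}.

First let $\beta>0$, so that $K(\mu)\le K(0)$ by Fact~\ref{fact:pad}. By Lemma~\ref{lem:easy} we may assume $r(0)>1/4$. By Lemma~\ref{lem:slack} there is a time $t_0$ with $r(t_0)=1/4$. Apply Lemma~\ref{lem:step} $k$ times with $\eps=t_0/k$, and let $k\to\infty$. As $\eta$ is continuous and $K(t_0)\le2$, we get
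\[
K(0)\le2\exp\Bigl(\Delta\int_0^{t_0}\eta(t)\,\mathrm dt\Bigr).
\]
Since $r(t)\le1-\delta$, we may replace $n$ by $N$ in the definition of $\eta$. Change variables from $t$ to $r$ using Lemma~\ref{lem:slack}, and write $\frac{1+r}r=2+\frac{1-r}r$:
\begin{align*}
\Delta\int_0^{t_0}\eta(t)\,\mathrm dt
&\le\frac d{d-1}\int_{1/4}^1\min\Bigl\{N,\frac1{1-r}\Bigr\}\frac{1+r}{r}\,\mathrm dr\\
&\le\frac d{d-1}\Bigl(2\int_0^1\min\Bigl\{N,\frac1{1-r}\Bigr\}\,\mathrm dr+\int_{1/4}^1\frac{\mathrm dr}r\Bigr)\\
&=\frac d{d-1}\bigl(2+2\log N+\log4\bigr)=\frac{2d}{d-1}\log(2eN).
\end{align*}
This proves~\eqref{eq:goal} for $\beta>0$.

Now let $\beta=0$, and take $0<\lambda'<\lambda$. Lowering the field lowers $\hat x$, and $\psi(x)=x/(x+\gamma)$ is increasing, so $(0,\gamma,\lambda')$ has $r<1-\delta$. By continuity, $(\beta',\gamma,\lambda')$ satisfies Condition~\ref{cond} on $G$ for all small $\beta'>0$, and its Gibbs distribution obeys~\eqref{eq:goal}. Let $\beta'\to0$ and then $\lambda'\to\lambda$. These Gibbs distributions converge to $\mu$. For each $f$, both $\Var_\nu f$ and the last expression in~\eqref{eq:dirichlet} are continuous in $\nu$. Hence~\eqref{eq:goal} holds for $\mu$.
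\end{proof}

\section{Tight Analysis of Influences}\label{sec:influence}

The results of this section hold for any antiferromagnetic parameters with $\beta>0$. They will be applied to the parameters at time $t$.

\subsection{The tangent-line inequality}

\begin{lemma}[Tangent-line inequality]\label{lem:tangent}
If $x_1,\dots,x_d\in[0,\infty]$ and $x=\lambda\prod_{i=1}^dh(x_i)$, then
\[
\log\psi(x)+\sum_{i=1}^d\psi(x_i)\le\log\psi(\hat x)+r .
\]
\end{lemma}

\begin{proof}
Put $\hat g=g(\hat x)$ and
\[
A(y)=\log\psi(y)-\hat g\log y,\qquad B(y)=\psi(y)+\hat g\log h(y).
\]
By~\eqref{eq:identities}, $yA'(y)=g(y)-\hat g$ and $yB'(y)=\psi(y)(g(y)-\hat g)$. Since $g$ is decreasing, both $A$ and $B$ attain their maximum at $\hat x$. Thus
\[
A(x)+\sum_iB(x_i)\le A(\hat x)+dB(\hat x).
\]
On each side, the terms containing $\hat g$ add up to $-\hat g\log\lambda$. Cancelling them gives the claim.
\end{proof}

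\subsection{Influence on Lipschitz functions}

For a distribution $\nu$ and a site $v$, define
\[
D_{\nu,v}(f)=\bigl|\nu(f\mid\sigma_v=1)-\nu(f\mid\sigma_v=0)\bigr| .
\]

\begin{lemma}[Influence bound]\label{lem:influence}
Suppose $r<1$. Let $\nu$ be the distribution of a padded system, let $v$ be a site with a leaf $\ell$, and let $x$ be the odds of $v$ after $\ell$ is deleted. If $\Lip f\le1$, then $D=D_{\nu,v}(f)$ satisfies
\[
\text{\rm(a)}\quad D\le\frac1{1-r},\qquad\qquad
\text{\rm(b)}\quad \psi(x)\,D\le\frac{\psi(\hat x)}{1-r}.
\]
\end{lemma}

\begin{proof}
We use induction on the number of sites. Let $w_1,\dots,w_d$ be the neighbors of $v$ other than $\ell$. Delete $v$ and $\ell$, and attach a new frozen vertex $\ell_j$ to each $w_j$. For $0\le i\le d$, \emph{system $i$} has $\ell_1,\dots,\ell_i$ frozen to $1$ and the other $\ell_j$ frozen to $0$. Let $Z_i$ be its partition function and $\nu_i$ its marginal on the remaining sites. Then $\nu_0$ and $\nu_d$ are the laws of these sites under $\nu$, given $\sigma_v=0$ and $\sigma_v=1$ respectively. If $w_j$ is a leaf, then $w_j\ell_j$ is an isolated edge. Apart from such edges, each system $i$ is a padded system with one site fewer.

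Systems $i-1$ and $i$ differ only at $\ell_i$. Let $x_i$ be the odds of $w_i$ when $\ell_i$ is deleted from either one. Then $Z_i/Z_{i-1}=h(x_i)$, so
\begin{equation}\label{eq:recursion}
x=\lambda\,\frac{Z_d}{Z_0}=\lambda\prod_{i=1}^dh(x_i).
\end{equation}

Let $f_b$ be the restriction of $f$ to $\sigma_v=b$. Put $D_i=D_{\nu_i,w_i}(f_0)$ if $w_i$ is a site, and $D_i=0$ if it is a leaf. We claim that
\[
|\nu_i(f_0)-\nu_{i-1}(f_0)|=\psi(x_i)\,D_i .
\]
For a leaf, this holds because $\nu_i=\nu_{i-1}$. For a site, $\nu_{i-1}$ and $\nu_i$ agree after conditioning on the spin of $w_i$. They give spin $1$ at $w_i$ the probabilities $p(x_i)$ and $q(x_i)$, which differ by $\psi(x_i)$. This proves the claim. Since $|f_1-f_0|\le1$, telescoping gives
\begin{equation}\label{eq:D}
D=|\nu_d(f_1)-\nu_0(f_0)|\le1+\sum_{i=1}^d\psi(x_i)\,D_i .
\end{equation}

Every pair $(x_i,D_i)$ satisfies (a) and (b), either by induction or because $D_i=0$. The second alternative covers the base case of one site. Substituting (b) into~\eqref{eq:D} gives $D\le1+\frac r{1-r}$, which is (a). Substituting (a) instead, and writing $S=\sum_i\psi(x_i)$, gives
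\[
D\le\frac{1+S-r}{1-r}\le\frac{e^{S-r}}{1-r}.
\]
By~\eqref{eq:recursion} and Lemma~\ref{lem:tangent}, $\psi(x)e^{S-r}\le\psi(\hat x)$. This proves (b).
\end{proof}

\subsection{The Dobrushin regime}

\begin{proof}[Proof of Lemma~\ref{lem:easy}]
Let $\nu$ be the distribution of a padded system with $m\ge1$ sites and $r\le1/4$. Let $\pi_v$ be the conditional probability of spin $1$ at a site $v$, given the other sites. Flipping a site $w$ changes $\pi_v$ only if $w$ is adjacent to $v$. In that case the change is $\psi(\lambda\prod_ih(x_i))$ in absolute value. Here $x_1,\dots,x_d$ are the fields of the other neighbors of $v$, with the sites among them treated as frozen. By Lemma~\ref{lem:tangent}, this change is at most
\[
\psi(\hat x)\,e^r=\frac{re^r}d\le\frac1{3d}\le\frac1{2\Delta}.
\]

Let $P_vf$ be the conditional expectation of $f$ given all sites except $v$, and suppose $\Lip f\le1$. Flipping $w$ leaves $P_wf$ unchanged. For $v\ne w$, it changes $P_vf$ by at most $1$ plus the change in $\pi_v$. Hence $P=\frac1m\sum_vP_v$ satisfies
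\[
\Lip(Pf)\le\frac1m\Bigl(m-1+\Delta\cdot\frac1{2\Delta}\Bigr)=1-\frac1{2m}.
\]
Since $\langle f,f-Pf\rangle_\nu=\mathcal E_\nu(f)/m$, Fact~\ref{fact:lip} gives $K(\nu)\le2$.
\end{proof}

\section{Analysis of Edge Tilting}\label{sec:tilt}

\subsection{The cost of a small tilt}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Take a padded system at time $t$ with site set $U$, where $|U|\le n$, and distribution $\nu$. Let $X$ be a sample of the whole system, including its leaves, and let $F=f(X_U)$ for an arbitrary $f$. Independently of $X$, mark each edge independently with probability $1-e^{-\eps}\le\eps$. Let $M$ be the set of marked edges, and $\Lambda$ the set of sites incident to them. We compare two reports:
\begin{itemize}
\item $W$ lists all marked edges, with the spins at their ends;
\item $Y$ lists only the marked edges that are bichromatic in $X$, with the spins at their ends.
\end{itemize}

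\emph{The report $W$ removes little variance.} Define
\[
Pf(\sigma)=\E_M\bigl[\nu(f\mid\sigma_\Lambda)\bigr],
\]
where the conditioning fixes the spins on $\Lambda$ to those of $\sigma$. This Markov operator is an average of orthogonal projections in $L^2(\nu)$.

Let $\sigma,\tau\in\{0,1\}^U$ differ only at $v$. If $v\notin\Lambda$, then $\nu(f\mid\sigma_\Lambda)=\nu(f\mid\tau_\Lambda)$. The event $v\in\Lambda$ has probability at most $\eps\Delta$. When it occurs, pin $\Lambda\setminus v$ according to $\sigma$. In the resulting padded system $v$ has a leaf, because the other end of a marked edge at $v$ either is a leaf or has just been pinned. Therefore
\[
|\nu(f\mid\sigma_\Lambda)-\nu(f\mid\tau_\Lambda)|\le\eta(t)\Lip f ,
\]
by Lemma~\ref{lem:influence}(a) when $r(t)<1$, together with the trivial bound $n\Lip f$. So $\Lip(Pf)\le\eps\Delta\eta(t)\Lip f$ for every $f$, and Fact~\ref{fact:lip} gives
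\begin{equation}\label{eq:reveal}
(1-\eps\Delta\eta(t))\Var_\nu f\le\langle f,f-Pf\rangle_\nu=\E\Var(F\mid M,X_\Lambda)=\E\Var(F\mid W).
\end{equation}
For the last equality, note that $W$ consists of $(M,X_\Lambda)$ and the spins of some leaves attached to $\Lambda$. Given $(M,X_\Lambda)$, these spins are independent of $X_U$.

\emph{The report $Y$ tilts the system.} Let $y$ be a possible value of $Y$, listing $k$ edges. Let $\sigma$ be a configuration of the whole system, with $c(\sigma)$ bichromatic edges. Then
\[
\Pr[Y=y\mid X=\sigma]=\mathbf 1[\sigma\text{ has the spins listed in }y]\cdot(1-e^{-\eps})^k\,e^{-\eps(c(\sigma)-k)} .
\]
As a function of $\sigma$, the factor $e^{-\eps c(\sigma)}$ is proportional to $e^{\eps(m_0(\sigma)+m_1(\sigma))}$. By Bayes' rule, $X$ given $Y=y$ follows the system with both activities multiplied by $e^\eps$, pinned according to $y$. So the unpinned sites follow the distribution of a padded system at time $t+\eps$. Apply the definition of $K(t+\eps)$ to it, and average over $y$:
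\[
\E\Var(F\mid W)\le\E\Var(F\mid Y)\le K(t+\eps)\sum_{v\in U}\E\Var(F\mid Y,X_{U\setminus v})\le K(t+\eps)\,\mathcal E_\nu(f).
\]
The first and last inequalities are instances of~\eqref{eq:total}. Combining this with~\eqref{eq:reveal} proves the lemma.
\end{proof}

\subsection{The slack created by tilting}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
All functions now refer to the parameters at time $t$. Put $s=p(1-p)+q(1-q)$. At fixed $x$ we have $\partial_tp=-p(1-p)$ and $\partial_tq=q(1-q)$, and
\[
\partial_t\psi=-s,\qquad\partial_t\log h=q-(1-p)=-g .
\]
Let $u(t)=\log\hat x(t)$, and from now on evaluate $p,q,g,s,\psi$ at $\hat x(t)$. The function $u$ solves $u=\log\lambda+d\log h(e^u)$, and is smooth by the implicit function theorem. Differentiating this equation and $r=d\psi$ with the help of~\eqref{eq:identities}, we get
\[
u'=-ru'-dg,\qquad r'=rg\,u'-ds .
\]
Eliminating $u'$ gives
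\[
-r'=d\Bigl(s+\frac r{1+r}\,g^2\Bigr)>0 .
\]
Hence $r(t)\le r(0)\le1$, which implies $1\ge\frac{2r}{1+r}$ and $\psi\le1/d$. Moreover,
\[
2s+g^2=2p(1-p)+2q(1-q)+(1-p-q)^2=1-(p-q)^2=1-\psi^2 .
\]
It follows that
\begin{equation}\label{eq:rprime}
-r'\ge\frac{dr}{1+r}\,(2s+g^2)=\frac{dr}{1+r}\,(1-\psi^2)\ge\Bigl(d-\frac1d\Bigr)\frac r{1+r},
\end{equation}
with equality throughout when $r=1$. Since $d-\frac1d=\Delta(d-1)/d$, this is the claimed inequality. Finally, the formula for $\psi$ in Definition~\ref{def:unique} gives $r(t)\le d(1-e^{2t}\beta\gamma)$, which tends to $0$ as $t\to t_*$.
\end{proof}

\end{document}
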